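\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Per}{Per}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}

\title[Short proofs of lower semicontinuity in $PR$ and $GSBD$]{Short proofs of lower semicontinuity for surface energies on piecewise rigid functions and on $GSBD$}
\author{Claude}
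\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich, Perugini, and Solombrino showed that a surface energy with bounded, uniformly continuous density is lower semicontinuous on piecewise rigid functions exactly when the density is \emph{$BD$-elliptic}. We give a short proof of this theorem which does not use the fundamental estimate for piecewise rigid functions. Near a jump point, we round every nearly constant affine piece to the corresponding trace and then cut along a sphere. One application of the Gauss--Green formula controls the pieces that are not rounded. We also obtain their lower semicontinuity theorem in $GSBD^p$ from one-dimensional slicing, with no density theorem.
\end{abstract}
\maketitle

\section{Introduction}

In linearized fracture mechanics, a body which stores no elastic energy consists of pieces that undergo infinitesimal rigid motions \cite{CGP}. The energy of such a \emph{piecewise rigid} displacement $u$ is concentrated on its jump set and typically has the form
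\begin{equation}\label{eq: intro}
u\mapsto \int_{J_u} f(u^+,u^-,\nu_u)\dd\Hd .
\end{equation}
To minimize it by the direct method, one has to know which densities $f$ make it lower semicontinuous.

\textbf{Background:} For piecewise constant functions, {\sc Ambrosio and Braides} \cite{AB} identified the right condition, $BV$-ellipticity; see also \cite[Theorem 5.14]{AFP}. For piecewise rigid functions the answer is due to {\sc Friedrich, Perugini, and Solombrino} \cite[Theorem 2.2]{FPS}. If $f$ is bounded and uniformly continuous, then \eqref{eq: intro} is lower semicontinuous if and only if $f$ is \emph{$BD$-elliptic}, which means that a flat jump between two constants has least energy among its compactly supported piecewise rigid perturbations. For densities that are positively $1$-homogeneous in the jump, this condition was later characterized by {\sc Engl, Kreisbeck, and Morandotti} \cite{EKM}.

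The difficult implication is sufficiency. A sequence converging in measure to a flat jump has to be given the boundary values of that jump at small cost, and a cut-off function would destroy piecewise rigidity. In \cite{FPS} this is done with the fundamental estimate of {\sc Friedrich and Solombrino} \cite[Lemma 4.5]{FS}. The proof of that estimate applies the coarea formula both to the functions and to their gradients, treats components of small volume by a separate geometric construction, and needs a further refinement to preserve boundary values. We are not aware of an earlier proof of sufficiency which avoids it.

\textbf{Results of the paper:} Our main purpose is to prove the characterization, Theorem \ref{thm: main} below, using only textbook facts from \cite{AFP}. Suppose that $v$ is close in measure to the flat jump $u_0$ between two constants $i$ and $j$. We proceed in two moves.
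\begin{itemize}
\item \emph{Rounding.} Each affine map of $v$ that is uniformly $\delta$-close to $i$ or $j$ is replaced by this constant on its whole piece. No interface is created, so the energy increases only slightly. Any other affine map that comes $\eps$-close to $i$ or $j$, with $\eps\ll\delta$, is steep, and so it stays $\eps$-close only on a thin slab. The part of the piece inside this slab has volume at most $C\eps/\delta$ times the perimeter of the piece, a bound which can be summed over all pieces. Hence the rounded function is \emph{equal} to $u_0$ outside a set of small volume.
\item \emph{Cutting.} Some sphere meets this set in a small area. Replacing the function by $u_0$ outside that sphere gives an admissible competitor.
\end{itemize}

The paper \cite{FPS} contains a second lower semicontinuity theorem, for \emph{symmetric jointly convex} densities on the larger space $GSBD^p$. Both its proof and its nonautonomous extension by {\sc De Cicco and Scilla} \cite{DCS} rest on an integration by parts formula which is deduced from the density theorem of {\sc Chambolle and Crismale} \cite{CC}. We show that the formula in \cite{FPS} is a superposition of one-dimensional chain rules. Thus the slicing properties established by {\sc Dal Maso} \cite{DM} suffice, see Theorem \ref{thm: GSBD}.

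Several ingredients are borrowed. The proof of necessity is the classical tiling argument of \cite{AB, AFP}, also used in \cite{FPS}. The localization is the blow-up method of {\sc Fonseca and M\"uller} \cite{FoMu}, and cutting along a good sphere is standard for sets of finite perimeter. Uniformly small changes of the affine maps are paid for by the modulus of continuity of $f$ already in \cite{FS}. The slab inequality \eqref{eq: slab} is a form of the computation by which {\sc Conti, Focardi, and Iurlano} \cite[Theorem 2.2]{CFI} showed that piecewise rigid functions lie in $GSBV$. Our contribution is the observation that this inequality makes rounding sufficient. In $GSBD^p$, the passage from integration by parts to lower semicontinuity follows the idea of \cite{Amb, FPS}, and only the derivation of the formula, by the classical decomposition into plane waves, is different.

\textbf{Organization of the paper and notation:} Section \ref{sec: PR} contains the complete proof of the characterization. Section \ref{sec: GSBD} treats $GSBD^p$ and is not needed for it.

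The set $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$, and $\omega$ for the volume of the unit ball of $\R^{d-1}$. For each $\nu\in\Sd$ we fix an open unit cube $Q^\nu_1$ with center $0$ and a face normal to $\nu$, and we put $Q^\nu_\rho=\rho\,Q_1^\nu$. The essential boundary of a set $P$ is $\partial^*P$, and $\Per(P)$ is its perimeter in $\R^d$. The operator norm of a matrix is $\|\cdot\|$.

\section{$BD$-ellipticity characterizes lower semicontinuity}\label{sec: PR}

\subsection{Definitions and standard facts}

For $i,j\in\R^d$ and $\nu\in\Sd$, let $u_{i,j,\nu}$ be equal to $i$ on $\{\langle x,\nu\rangle>0\}$ and to $j$ elsewhere. A point $x$ belongs to the jump set $J_u$ of a measurable function $u$ if, for some $i\neq j$ and some $\nu$,
\begin{equation}\label{eq: jump}
u(x+r\,\cdot)\to u_{i,j,\nu}\quad\text{in measure on $B$ as $r\to0$.}
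\end{equation}
We then write $(u^+,u^-,\nu_u)(x)=(i,j,\nu)$. This triple is unique up to replacing it by $(j,i,-\nu)$.

\textbf{Piecewise rigid functions:} Let $A\subset\R^d$ be bounded and open. A countable partition $(P_k)_k$ of $A$ is a Caccioppoli partition if $\sum_k\Hd(A\cap\partial^*P_k)<\infty$. The space $PR(A)$ consists of the functions
\[
u=\sum\nolimits_k a_k\chi_{P_k},\qquad a_k(x)=Q_kx+b_k,\quad Q_k\in\R^{d\times d}_{\rm skew},\quad b_k\in\R^d,
\]
where $(P_k)_k$ is such a partition. Convergence $u_h\to u$ in $PR(\Omega)$ means convergence in measure together with $\sup_h\Hd(J_{u_h})<\infty$.

By the structure theorem for Caccioppoli partitions \cite[Theorem 4.17]{AFP}, $\Hd$-a.e.\ $x\in A$ is of one of two kinds. Either some $P_k$ has density one at $x$, and then $x\notin J_u$. Or $x$ lies on the reduced boundaries of exactly two sets $P_k$, $P_l$, which blow up to complementary half-spaces, and then $u$ has one-sided limits $a_k(x)$, $a_l(x)$. After merging pieces we may assume that the maps $a_k$ are pairwise distinct. A nonzero skew matrix has rank at least two, so the sets $\{a_k=a_l\}$, $k\ne l$, are then $\Hd$-negligible. For such a representation it follows that
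\begin{equation}\label{eq: interfaces}
J_u=A\cap\bigcup\nolimits_k\partial^*P_k\quad\text{up to an $\Hd$-negligible set,}
\end{equation}
and, if $A$ is a ball,
\begin{equation}\label{eq: perimeters}
\sum\nolimits_k\Per(P_k)\le 2\Hd(J_u)+\Hd(\partial A).
\end{equation}
Here we used that the sets $\partial^*P_k\cap\partial A$ are essentially disjoint: $P_k$ has density $1/2$ at $\Hd$-a.e.\ point of $\partial^*P_k$, and $A$ has density $1/2$ on $\partial A$.

\textbf{Densities of measures:} For a finite positive Radon measure $\mu$ on $\Omega$, let
\[
\Theta(\mu,x):=\limsup_{r\to0}\frac{\mu(\overline{B_r(x)})}{\omega r^{d-1}} .
\]
If $\Theta(\mu,\cdot)\ge t$ on a Borel set $E$, then $\mu(E)\ge t\,\Hd(E)$, see \cite[Theorem 2.56]{AFP}. Applying this to simple functions below $\Theta(\mu,\cdot)$ gives
\begin{equation}\label{eq: density}
\int_\Omega\Theta(\mu,x)\dd\Hd(x)\le\mu(\Omega).
\end{equation}
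In particular, $\Theta(\mu,\cdot)$ is finite $\Hd$-a.e.

\textbf{The functional:} Let $f\colon\R^d\times\R^d\times\Sd\to[0,+\infty)$ be a Borel function. We set
\[
\F(u,A):=\int_{J_u\cap A}f(u^+,u^-,\nu_u)\dd\Hd,\qquad \F(u):=\F(u,\Omega).
\]
The hypotheses on $f$ are
\begin{align}
f(i,j,\nu)&=f(j,i,-\nu),\label{eq: sym}\\
|f(i,j,\nu)-f(i',j',\nu)|&\le\sigma\big(|i-i'|+|j-j'|\big)\label{eq: cont}
\end{align}
for all values of the variables, where $\sigma$ is nondecreasing and $\sigma(t)\to0$ as $t\to0$.

\begin{definition}
The density $f$ is \emph{$BD$-elliptic} if $\F(v,Q^\nu_1)\ge f(i,j,\nu)$ whenever $i\ne j$, $\nu\in\Sd$, and $v\in PR(Q^\nu_1)$ satisfies $\{v\ne u_{i,j,\nu}\}\subset\subset Q_1^\nu$.
\end{definition}

\subsection{The characterization}

\begin{theorem}[Lower semicontinuity in $PR$]\label{thm: main}
Let $f$ be a bounded Borel density satisfying \eqref{eq: sym} and \eqref{eq: cont}. Then $\F$ is lower semicontinuous in $PR(\Omega)$ if and only if $f$ is $BD$-elliptic.
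\end{theorem}

This is \cite[Theorem 2.2]{FPS}, where continuity of $f$ in $\nu$ is also assumed. The proof uses two lemmas. In both, $f$ is as in the theorem, $i\ne j$ and $\nu$ are fixed, and $u_0:=u_{i,j,\nu}$.

\begin{lemma}[Rounding]\label{lem: round}
Let $v\in PR(B)$ and $0<2\eps\le\delta<|i-j|/2$. Then there is $w\in PR(B)$ with
\begin{align}
\F(w,B)&\le\F(v,B)+\sigma(2\delta)\,\Hd(J_v),\label{eq: round1}\\
\Ld(\{w\ne u_0\})&\le\Ld(\{|v-u_0|\ge\eps\})+\frac{8\eps}{\delta}\Big(2\Hd(J_v)+\Hd(\partial B)\Big).\label{eq: round2}
\end{align}
\end{lemma}

\begin{proof}
Write $v=\sum_ka_k\chi_{P_k}$ with pairwise distinct maps $a_k(x)=Q_kx+b_k$. If $\sup_B|a_k-c|\le\delta$ for some $c\in\{i,j\}$, which is then unique, put $w=c$ on $P_k$. On all other pieces put $w=v$.

Since $w$ is piecewise rigid on the same partition, \eqref{eq: interfaces} gives $J_w\subset J_v$, $\nu_w=\nu_v$, and $|w^\pm-v^\pm|\le\delta$ on $J_w$, up to an $\Hd$-negligible set. Thus \eqref{eq: round1} follows from \eqref{eq: cont} and $f\ge0$.

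For \eqref{eq: round2} we use that, for every $k$ and every $c\in\R^d$,
\begin{equation}\label{eq: slab}
\|Q_k\|\;\Ld\big(P_k\cap\{|a_k-c|<\eps\}\big)\le\eps\Per(P_k).
\end{equation}
To see this, pick unit vectors $\xi,\eta$ with $\langle Q_k\eta,\xi\rangle=\|Q_k\|$, and let $\varphi$ be the truncation of $\langle a_k-c,\xi\rangle$ at the levels $\pm\eps$. This Lipschitz function satisfies $\partial_\eta\varphi\ge0$ a.e., and $\partial_\eta\varphi=\|Q_k\|$ on $\{|a_k-c|<\eps\}$. So the left-hand side of \eqref{eq: slab} is at most $\int_{P_k}\partial_\eta\varphi\dd x$, which is at most $\eps\Per(P_k)$ by the Gauss--Green formula.

Now let $x\in P_k$ satisfy $w(x)\ne u_0(x)$ and $|v(x)-u_0(x)|<\eps$, and put $c=u_0(x)$. The map $a_k$ was not replaced by $c$, so $|a_k(y)-c|>\delta$ for some $y\in B$. As $|a_k(x)-c|<\eps\le\delta/2$ and $|x-y|<2$, this forces $\|Q_k\|>\delta/4$. Hence
\[
\{w\ne u_0\}\ \subset\ \{|v-u_0|\ge\eps\}\ \cup\bigcup_{c\in\{i,j\}}\ \bigcup_{k\colon\|Q_k\|>\delta/4}\big(P_k\cap\{|a_k-c|<\eps\}\big).
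\]
By \eqref{eq: slab}, each set in the double union has volume at most $(4\eps/\delta)\Per(P_k)$. Summing and using \eqref{eq: perimeters}, we obtain \eqref{eq: round2}.
\end{proof}

\begin{lemma}[Cutting]\label{lem: cut}
Let $f$ be $BD$-elliptic. Then, for all $w\in PR(B)$ and $0<s<1$,
\[
\omega s^{d-1}f(i,j,\nu)\le\F(w,B)+\frac{\|f\|_\infty}{1-s}\,\Ld(\{w\ne u_0\}).
\]
\end{lemma}

\begin{proof}
For $s<t<1$, let $z=w$ on $B_t$ and $z=u_0$ on $Q_2^\nu\setminus B_t$. Then $z\in PR(Q_2^\nu)$, by \eqref{eq: perimeters} for $w|_{B_t}$, and $\{z\ne u_0\}\subset\subset Q_2^\nu$. After rescaling, $BD$-ellipticity gives $\F(u_0,Q_2^\nu)\le\F(z,Q_2^\nu)$. Cancelling the energy outside $\overline{B_t}$, we get
\[
\omega t^{d-1}f(i,j,\nu)\le\F(w,B)+\|f\|_\infty\,\Hd(J_z\cap\partial B_t).
\]
Let $N$ be the set of points of $B$ at which $\{w\ne u_0\}$ does not have density zero. By Lebesgue's density theorem, $\Ld(N)=\Ld(\{w\ne u_0\})$. If $x\in\partial B_t\setminus N$ and $\langle x,\nu\rangle\ne0$, then $z$ has approximate limit $u_0(x)$ at $x$, and so $x\notin J_z$. Therefore $\Hd(J_z\cap\partial B_t)\le\Hd(N\cap\partial B_t)$. Since $\int_s^1\Hd(N\cap\partial B_t)\dd t\le\Ld(N)$, averaging over $t\in(s,1)$ proves the claim.
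\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
\emph{Step 1: Necessity.} Let $\F$ be lower semicontinuous, let $i\neq j$, and let $v\in PR(Q_1^\nu)$ satisfy $\{v\ne u_{i,j,\nu}\}\subset\subset Q^\nu_1$. After a translation we may assume that $Q^\nu_\rho\subset\Omega$ for some $\rho>0$. Put $u=u_{i,j,\nu}$ on $\Omega$. For $h\in\N$, divide the layer $Q^\nu_\rho\cap\{|\langle x,\nu\rangle|<\rho/(2h)\}$ into $h^{d-1}$ cubes $x_n+Q^\nu_{\rho/h}$, whose centers satisfy $\langle x_n,\nu\rangle=0$. Define $u_h(x)=v(h(x-x_n)/\rho)$ on the $n$-th cube and $u_h=u$ elsewhere. Since $u_h=u$ near the faces of the cubes, $u_h\in PR(\Omega)$ and
\[
\F(u_h)=\F(u)+\rho^{d-1}\big(\F(v,Q_1^\nu)-f(i,j,\nu)\big).
\]
The same identity for the density $1$ shows that $\Hd(J_{u_h})$ does not depend on $h$. Moreover, $\Ld(\{u_h\ne u\})\le\rho^d/h$. So $u_h\to u$ in $PR(\Omega)$. As $\F(u)<\infty$, lower semicontinuity yields $\F(v,Q^\nu_1)\ge f(i,j,\nu)$.

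\smallskip
\noindent\emph{Step 2: Sufficiency.} Let $f$ be $BD$-elliptic and let $u_h\to u$ in $PR(\Omega)$. We pass to a subsequence along which $\F(u_h)$ tends to the lower limit of the original sequence and
\begin{equation}\label{eq: measures}
\mu_h:=f(u_h^+,u_h^-,\nu_{u_h})\,\Hd\mres J_{u_h}\overset{*}{\rightharpoonup}\mu,\qquad
\lambda_h:=\Hd\mres J_{u_h}\overset{*}{\rightharpoonup}\lambda
\end{equation}
for some finite measures $\mu,\lambda$ on $\Omega$. Then $\mu(\Omega)\le\lim_h\F(u_h)$. By \eqref{eq: density} for $\mu$ and for $\lambda$, it is enough to prove that
\begin{equation}\label{eq: goal}
f\big(u^+(x),u^-(x),\nu_u(x)\big)\le\Theta(\mu,x)\qquad\text{for every $x\in J_u$ with $\Theta(\lambda,x)<\infty$.}
\end{equation}

Fix such an $x$. Put $(i,j,\nu)=(u^+,u^-,\nu_u)(x)$, $u_0=u_{i,j,\nu}$, and $L=\omega\,\Theta(\lambda,x)$. For small $r>0$, the functions $v_{r,h}:=u_h(x+r\,\cdot)$ belong to $PR(B)$, and
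\[
\F(v_{r,h},B)=r^{1-d}\mu_h(B_r(x)),\qquad\Hd(J_{v_{r,h}})=r^{1-d}\lambda_h(B_r(x)).
\]
Write $\overline{\lim}$ for $\limsup_{r\to0}\limsup_{h\to\infty}$. Weak$^*$ convergence on closed balls gives
\[
\overline{\lim}\ \F(v_{r,h},B)\le\omega\,\Theta(\mu,x),\qquad\overline{\lim}\ \Hd(J_{v_{r,h}})\le L .
\]
By $u_h\to u$ in measure and \eqref{eq: jump}, we also have $\overline{\lim}\ \Ld(\{|v_{r,h}-u_0|\ge\eps\})=0$ for every $\eps>0$.

Let $0<s<1$ and $0<2\eps\le\delta<|i-j|/2$. We apply Lemma \ref{lem: round} to $v_{r,h}$, apply Lemma \ref{lem: cut} to the resulting function $w$, and take $\overline{\lim}$. This gives
\[
\omega s^{d-1}f(i,j,\nu)\le\omega\,\Theta(\mu,x)+\sigma(2\delta)L+\frac{\|f\|_\infty}{1-s}\cdot\frac{8\eps}{\delta}\big(2L+\Hd(\partial B)\big).
\]
Letting $\eps\to0$, then $\delta\to0$, and finally $s\to1$, we obtain \eqref{eq: goal}.
\end{proof}

\begin{remark}[Unbounded densities]
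Rounding and cutting introduce no values other than $i$ and $j$. So, if $\|u_h\|_\infty\le M$ for all $h$, Step 2 needs boundedness of $f$ and \eqref{eq: cont} only for traces in $\overline{B_M}$. Every continuous $BD$-elliptic density satisfying \eqref{eq: sym} therefore gives lower semicontinuity along such sequences, which is \cite[Corollary 2.5]{FPS}.
\end{remark}

\section{Symmetric jointly convex densities in $GSBD^p$}\label{sec: GSBD}

For $p>1$, the space $GSBD^p(\Omega)$ consists of those $u\in GSBD(\Omega)$ whose approximate symmetric gradient $e(u)$ is in $L^p$ and for which $\Hd(J_u)<\infty$, see \cite{DM}. Following \cite{FPS}, a density $f\ge0$ is called \emph{symmetric jointly convex} if
\[
f(i,j,\nu)=\sup_{n\in\N}\,\langle g_n(i)-g_n(j),\nu\rangle\qquad\text{for all $i\ne j$ and all $\nu$,}
\]
where each $g_n\colon\R^d\to\R^d$ is bounded, uniformly continuous, and the gradient of a $C^1$ function. The next statement is \cite[Theorem 5.1]{FPS}.

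\begin{theorem}[Lower semicontinuity in $GSBD^p$]\label{thm: GSBD}
Let $f$ be symmetric jointly convex and let $u_h,u\in GSBD^p(\Omega)$, $p>1$. If $u_h\to u$ in measure and $\sup_h\big(\|e(u_h)\|_{L^p}+\Hd(J_{u_h})\big)<\infty$, then $\F(u)\le\liminf_h\F(u_h)$.
\end{theorem}

We use the following structure of a function $u\in GSBD(\Omega)$, see \cite[Section 4 and Theorems 6.2, 8.1, 9.1]{DM}. The set $J_u$ is countably $(\Hd,d-1)$-rectifiable with normal $\nu_u$. Fix $\xi\in\Sd$ and orient $\nu_u$ so that $\langle\nu_u,\xi\rangle\ge0$. Then, for $\Hd$-a.e.\ $y\in\xi^\perp$, the slice $t\mapsto\langle u(y+t\xi),\xi\rangle$ is in $SBV_{\rm loc}$ and has approximate derivative $\langle e(u)(y+t\xi)\xi,\xi\rangle$. It can jump only where $y+t\xi\in J_u$, and at these points its right and left limits are $\langle u^\pm(y+t\xi),\xi\rangle$.

\begin{lemma}[Integration by parts]\label{lem: parts}
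Let $u\in GSBD^p(\Omega)$, and let $G=\nabla\Phi$ with $\Phi\in C^\infty(\R^d)$ be such that $G$ and $\nabla G$ are bounded. Then, for all $\varphi\in C^1_c(\Omega)$,
\begin{equation}\label{eq: parts}
-\int_\Omega\langle G(u),\nabla\varphi\rangle\dd x=\int_\Omega\varphi\,\nabla G(u):e(u)\dd x+\int_{J_u}\varphi\,\langle G(u^+)-G(u^-),\nu_u\rangle\dd\Hd .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Plane waves.} Let $G(w)=\tau(\langle w,\xi\rangle)\,\xi$, where $\xi\in\Sd$ and $\tau\in C^\infty(\R)$ has $\tau$ and $\tau'$ bounded. Then \eqref{eq: parts} reads
\[
\begin{split}
-\int_\Omega\tau(\langle u,\xi\rangle)\,\partial_\xi\varphi\dd x={}&\int_\Omega\varphi\,\tau'(\langle u,\xi\rangle)\,\langle e(u)\xi,\xi\rangle\dd x\\
&+\int_{J_u}\varphi\,\big(\tau(\langle u^+,\xi\rangle)-\tau(\langle u^-,\xi\rangle)\big)\langle\nu_u,\xi\rangle\dd\Hd .
\end{split}
\]
This is the one-dimensional chain rule on each slice, integrated over $y\in\xi^\perp$. We use Fubini's theorem for the volume terms and the area formula on $J_u$ for the last term.

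\smallskip
\noindent\emph{Step 2: Superposition.} If $\Phi\in C_c^\infty(\R^d)$, Fourier inversion gives
\[
\Phi(w)=\int_{\R^d}\big(\alpha(z)\cos\langle z,w\rangle+\beta(z)\sin\langle z,w\rangle\big)\dd z
\]
with rapidly decreasing $\alpha$ and $\beta$. The gradients of $\cos\langle z,\cdot\rangle$ and $\sin\langle z,\cdot\rangle$ are fields as in Step 1, with $W^{1,\infty}$-norm at most $|z|+|z|^2$. Since \eqref{eq: parts} is linear in $G$, and since $e(u)\in L^1$ and $\Hd(J_u)<\infty$, Fubini's theorem yields \eqref{eq: parts} for $G=\nabla\Phi$.

For general $\Phi$, take $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B$, and put $\Phi_R=\zeta(\cdot/R)\,\Phi$ for $R\ge1$. As $|\Phi|\le CR$ on $B_{2R}$, the functions $\nabla\Phi_R$ and $\nabla^2\Phi_R$ are bounded uniformly in $R$. They agree with $G$ and $\nabla G$ on $B_R$. We conclude by dominated convergence as $R\to\infty$.
\end{proof}

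\begin{proof}[Proof of Theorem \ref{thm: GSBD}]
We may assume that $\F(u_h)$ has a finite limit, that \eqref{eq: measures} holds, and that $|e(u_h)|\rightharpoonup\gamma$ weakly in $L^1(\Omega)$. Fix $n\in\N$ and $\eta>0$, and let $G$ be a mollification of $g_n$ with $\|G-g_n\|_\infty\le\eta$. Then $G$ is admissible in Lemma \ref{lem: parts}. For $0\le\varphi\in C_c^1(\Omega)$, the lemma applied to $u_h$ gives
\[
-\int_\Omega\langle G(u_h),\nabla\varphi\rangle\dd x\le\|\nabla G\|_\infty\int_\Omega\varphi\,|e(u_h)|\dd x+\int_\Omega\varphi\dd(\mu_h+2\eta\lambda_h).
\]
We let $h\to\infty$ and apply the lemma to $u$. This yields the inequality between measures
\[
\nabla G(u):e(u)\,\Ld+\langle G(u^+)-G(u^-),\nu_u\rangle\,\Hd\mres J_u\ \le\ \|\nabla G\|_\infty\,\gamma\,\Ld+\mu+2\eta\lambda .
\]
Restricting it to the Lebesgue negligible set $J_u$ and then letting $\eta\to0$, we find
\[
\langle g_n(u^+)-g_n(u^-),\nu_u\rangle\,\Hd\mres J_u\le\mu\qquad\text{for every $n\in\N$.}
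\]
Hence the Radon--Nikod\'ym derivative of $\mu$ with respect to $\Hd\mres J_u$ is almost everywhere at least $\sup_n\langle g_n(u^+)-g_n(u^-),\nu_u\rangle=f(u^+,u^-,\nu_u)$. Therefore $\F(u)\le\mu(\Omega)\le\lim_h\F(u_h)$.
\end{proof}

\begin{remark}[Symmetric joint convexity and $BD$-ellipticity]
Piecewise rigid functions belong to $GSBD^p(\Omega)$ and have $e(u)=0$, see \cite[Section 2]{FS}. So Theorem \ref{thm: GSBD} gives lower semicontinuity in $PR(\Omega)$. Step 1 in the proof of Theorem \ref{thm: main} uses neither the boundedness of $f$ nor \eqref{eq: cont}. Consequently, every finite symmetric jointly convex density is $BD$-elliptic, and we recover \cite[Theorem 3.4]{FPS}.
\end{remark}

\end{document}
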